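\documentclass[preprint]{elsarticle}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newproof{proof}{Proof}
\newproof{pot1}{Proof of Theorem~\ref{thm_conv}}
\newproof{pot2}{Proof of Theorem~\ref{thm_osc}}
\newproof{pot3}{Proof of Theorem~\ref{thm_univ}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{^{\mathrm{t}}}

\begin{document}
\begin{frontmatter}

\title{Acyclic reaction networks can oscillate, and are dynamically universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the species-reaction graph of a chemical system in a stirred flow reactor is a tree, then all its Jacobian matrices have real negative spectrum, and it has exactly one equilibrium, which is locally stable. We show that this equilibrium need not attract all solutions. There is a reversible, mass-conserving, bimolecular mass action system whose graph is a tree and which has a stable limit cycle. More generally, every smooth flow on a compact manifold occurs, up to an arbitrarily small perturbation, as the slow modulation of an oscillation in such a system. The trees have maximum degree three, and this is sharp: if each species takes part in at most two reactions, as happens for caterpillars, then all solutions converge.
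\end{abstract}

\end{frontmatter}

\section{Introduction and statement of the main results}

A recurring aim in the theory of chemical reaction networks is to infer long-term behaviour from the species-reaction graph, or SR graph, without knowing the rate constants. Conditions on cycles are known to exclude multiple equilibria \cite{CF,BC}, Hopf bifurcation \cite{ABP} and, together with a bound on degrees, stable oscillation \cite{ALS,Bcycle}. The basic test case for this programme is a graph with no cycles at all.

For this case Banaji and Rutherford \cite{BR} proved a very strong linear statement: the matrix-products which arise as Jacobian matrices have real nonpositive spectrum. They noted that, under mild assumptions, an acyclic system therefore has a unique and locally stable equilibrium. This leaves the global question. Does the equilibrium attract every solution, and if not, what else can happen? We show that acyclic systems can oscillate, and that on top of the oscillation they can perform arbitrary dynamics. This holds in the most classical chemical setting, which we now describe.

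\begin{definition}[{\bf Elementary network, SR graph}]
An elementary network is a finite set of reversible reactions of the forms
\[
X \rightleftharpoons X', \qquad 2X \rightleftharpoons X', \qquad X+X' \rightleftharpoons X'',
\]
with $X,X',X''$ distinct species. Its stoichiometric matrix $A$ has a row for each species and a column for each reaction. Its SR graph $\Gamma_A$ is the bipartite graph joining species $i$ to reaction $j$ when $A_{ij}\neq 0$.
\end{definition}

\begin{definition}[{\bf Reactor}]
A reactor is a system
\begin{equation}\label{reactor}
\dot x = \mu(x^{\mathrm{in}}-x)+Av(x), \qquad x\geq 0,
\end{equation}
where $A$ is the stoichiometric matrix of an elementary network and $v$ is its vector of net mass action rates. The flow rate $\mu$, the feed concentrations $x^{\mathrm{in}}_i$ and all rate constants are positive.
\end{definition}

Suppose that $\Gamma_A$ is a forest. Then the reactions conserve mass, every Jacobian matrix of (\ref{reactor}) has only real eigenvalues, all at most $-\mu$, and there is a unique equilibrium (Proposition~\ref{propbasic}). We prove the following.

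\begin{thm}\label{thm_conv}
If $\Gamma_A$ is a forest in which each species has degree at most two, in particular if it is a caterpillar forest, then every solution of (\ref{reactor}) converges to the equilibrium.
\end{thm}

\begin{thm}\label{thm_osc}
There is a reactor whose SR graph is a tree of maximum degree three and which has a linearly stable, nonconstant periodic orbit.
\end{thm}

\begin{thm}\label{thm_univ}
Let $f$ be a smooth vector field on a compact manifold $M$ without boundary. Let $\mathcal V_0$ and $\mathcal V_1$ be neighbourhoods in $\mathrm{Diff}^1(M)$ of the identity and of the time-one map of $f$ respectively. Then some reactor, whose SR graph is a tree of maximum degree three, has an attracting, normally hyperbolic, invariant $C^1$ manifold diffeomorphic to $M\times S^1$, with a global cross-section $M$ whose return map $P$ satisfies
\[
P\in\mathcal V_0 \qquad\mbox{and}\qquad P^n\in\mathcal V_1 \ \mbox{ for some } n\geq 1.
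\]
\end{thm}

Theorem~\ref{thm_conv} is essentially known, and is included for contrast. Banaji \cite{Bcycle} excluded stable oscillation under hypotheses which cover this case, and our short proof uses a norm on reaction coordinates in the manner of \cite{AA} (see also \cite{BG}). Theorems~\ref{thm_osc} and~\ref{thm_univ} are the main results. They show that the bound of two on species degrees in \cite{Bcycle} cannot be relaxed to three, even when there are no cycles. Taking $M$ finite in Theorem~\ref{thm_univ} gives any prescribed number of stable limit cycles, and taking $M$ to be a torus gives attracting invariant tori of any dimension.

\begin{rem}[{\bf Related work}]
Vector fields which have Hurwitz Jacobian matrices everywhere but are not globally stable are known from the Markus--Yamabe problem \cite{BL,CEGHM}. Theorem~\ref{thm_osc} gives quadratic examples, on an orthant, among acyclic chemical systems. It is also known that elementary reactions can imitate general polynomial systems \cite{W}, and that oscillation survives various enlargements of a network \cite{Binherit}. We borrow from these works the use of fast intermediates and singular perturbation. Their constructions, however, do not produce an acyclic graph from one with cycles.
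\end{rem}

\section{Some definitions and basic observations}

\subsection{Matrices}

\begin{notation}[{\bf Qualitative class}]
$\mathcal Q(A)$ denotes the set of matrices with the sign-pattern of $A$, and $\mathcal Q_0(A)$ its closure. The graph $\Gamma_A$ is defined as above for any real matrix.
\end{notation}

For a reactor, $-Dv(x)\tr$ lies in $\mathcal Q_0(A)$, and in $\mathcal Q(A)$ if $x$ is positive. The next lemma is contained in Theorems~1, 2 and~6 of \cite{BR}.

\begin{lemma}\label{lemBR}
Let $\Gamma_A$ be a forest.
\begin{enumerate}
\item If $B\in\mathcal Q_0(A)$, then $AB\tr$ has nonnegative principal minors and real nonnegative spectrum.
\item Each member of $\mathcal Q(A)$ equals $DAE$ for some positive diagonal matrices $D,E$.
\end{enumerate}
\end{lemma}

\subsection{Invariant manifolds}

Smooth means $C^\infty$. Fix a compact manifold $M$ without boundary, possibly a point, an open set $\cU\subseteq\mathrm{Diff}^1(M)$, and $\lambda>0$.

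\begin{definition}[{\bf Carrying}]\label{defcarry}
A $C^1$ vector field with flow $\phi^t$ carries $(\cU,\lambda)$ on $\cN$ if $\cN$ is an invariant $C^1$ submanifold, diffeomorphic to $M\times S^1$, such that:
\begin{enumerate}
\item[(a)] the flow on $\cN$ has a global cross-section, $C^1$-diffeomorphic to $M$, whose return map is thereby identified with a member of $\cU$;
\item[(b)] for some $C$ and $0<\lambda_1<\lambda<\lambda_2$, and all $t\geq0$, the norm of $D\phi^{-t}$ on $T\cN$ is at most $Ce^{\lambda_1t}$, and the norm of the map induced by $D\phi^t$ on the normal (quotient) bundle is at most $Ce^{-\lambda_2t}$.
\end{enumerate}
\end{definition}

Such an $\cN$ is normally hyperbolic and attracting. If $M$ is a point, it is a linearly stable periodic orbit.

\begin{lemma}[{\bf Persistence}]\label{lempersist}
If $\dot x=f(x)$ carries $(\cU,\lambda)$ on $\cN$, then each of the following systems carries $(\cU,\lambda)$.
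\begin{enumerate}
\item Any system sufficiently $C^1$-close to it near $\cN$. The new manifold is close to $\cN$.
\item Any system in more variables which reduces to $\dot x=f(x)$ on a locally invariant submanifold, provided that along $\cN$ the linearised flow normal to that submanifold decays at a uniform exponential rate greater than $\lambda$.
\item The system $\dot x=f(x)$, $\dot w=g(x)-\mu w$, where $g>0$ is smooth and $\mu>\lambda$. On the new manifold $w>0$.
\item A smooth system $\dot x=f_1(x,y,\varepsilon)$, $\varepsilon\dot y=f_2(x,y,\varepsilon)$ with $\varepsilon>0$ small, provided that there is a smooth function $y(x)$ near $\cN$ such that at $(x,y(x),0)$ we have $f_1=f$, $f_2=0$ and $D_yf_2$ Hurwitz. The new manifold is close to the graph of $y(x)$ over $\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is the persistence theorem for compact normally hyperbolic manifolds \cite{F71,HPS}: the manifold and the flow on it vary continuously in the $C^1$ topology, and strict bounds on the rates persist. In (2) the linearised flow on the new normal bundle is block triangular, and both diagonal blocks decay at rates greater than $\lambda$. In (3) take the graph over $\cN$ of
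\[
w(x)=\int_0^\infty e^{-\mu t}g(\phi^{-t}x)\,dt.
\]
It is invariant, it is $C^1$ because $\mu>\lambda_1$, and the normal flow is again block triangular. In (4), Fenichel's theorem \cite{F79} gives a locally invariant manifold near the graph, attracting at a rate of order $1/\varepsilon$, on which the vector field is $C^1$-close to $f$. Now apply (1) and (2).
\qquad \qed \end{proof}

\subsection{Tree systems and hub systems}

We reach reactors through two intermediate classes of systems, whose variables may have either sign.

\begin{definition}[{\bf Tree system}]
A tree system has the form
\begin{equation}\label{treesys}
\Lambda\dot x=s-\mu\Lambda x+\hat Av(x).
\end{equation}
Here $\hat A$ is a $(0,1,-1)$-matrix whose graph is a tree, each rate $v_j$ is a smooth function of the variables adjacent to reaction $j$, the vector $s$ of {\bf sources} is constant, $\mu\geq0$, and $\Lambda$ is a nonnegative diagonal matrix of {\bf capacities}. A species is {\bf fast} if its capacity is zero, and {\bf slow} otherwise. A solution of the algebraic equations of the fast species is {\bf regular} if their Jacobian matrix with respect to the fast variables is nonsingular there.
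\end{definition}

We say that a tree system carries $(\cU,\lambda)$ if, on some branch of regular solutions, the resulting differential equation for the slow variables does so. Only the behaviour of the rates near the corresponding compact set of states matters, and all statements about tree systems will refer to a neighbourhood of that set. By the implicit function theorem and Lemma~\ref{lempersist}(1), carrying survives $C^1$-small changes of the rates and sources.

\begin{definition}[{\bf Monotone tree system}]
Root the tree at a species, so that each reaction has one parent species and a possibly empty set of children. The system is monotone if each reaction consumes its parent and produces its children, at a rate which is nondecreasing in the parent and nonincreasing in each child.
\end{definition}

\begin{lemma}\label{lemregular}
Suppose that each fast species $i$ of a monotone tree system is the parent of some reaction $j$ with $\partial_iv_j>0$. Then the solutions of the fast equations are regular.
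\end{lemma}
\begin{proof}
Let $\delta x$ vanish on slow species and solve the linearised fast equations. We claim that if $i$ is the parent of $j$, then $\delta v_j=g_j\delta x_i$, where $g_j\geq0$ has the sign of $\partial_iv_j$. Argue upwards from the leaves. For a fast child $c$ of $j$, the equation of $c$ gives $\delta v_j=G_c\delta x_c$, where $G_c>0$ is the sum of the $g_{j'}$ over the children $j'$ of $c$. So the claim holds with
\[
g_j=\partial_iv_j\Big/\Big(1+\sum_{c\ \mathrm{fast}}|\partial_cv_j|/G_c\Big).
\]
It follows that $\delta x$ vanishes at the root and then, working downwards, everywhere.
\qquad \qed \end{proof}

\begin{definition}[{\bf Channel}]
A channel is a pair of smooth functions $\theta\colon\R\to\R$ and $\eta\colon\R^2\to\R$ such that $0\leq\theta'\leq1$, $\eta(v,z)$ is nondecreasing in both arguments, and $\partial_z\eta(v,z)=0$ whenever $\theta'(v)\neq1$.
\end{definition}

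One should think of a store $z$ which receives the part $\theta(v)$ of a flux $v$ and returns a reading $\eta(v,z)$.

\begin{lemma}\label{lemchannel}
Let $\theta$ be smooth with $0\leq\theta'\leq1$, and suppose that $\theta'=1$ near each of finitely many disjoint closed intervals $J_1,J_2,\ldots$, possibly unbounded. Given $R>0$, there are a channel $(\theta,\eta)$ and constants $c_j$, with $c_1=0$, such that $\eta(v,z)=z+c_j$ for $v\in J_j$ and $|z|\leq R$.
\end{lemma}
\begin{proof}
Take $\eta=a(v)+\chi(v)\sigma(z)$ with $a,\chi,\sigma$ smooth and chosen as follows. The function $\sigma$ is bounded, nondecreasing, and equal to the identity on $[-R,R]$. The function $\chi\geq0$ equals $1$ near each $J_j$ and vanishes where $\theta'\neq1$. Finally $a'\geq|\chi'|\sup|\sigma|$, $a'=0$ on each $J_j$, and $a=0$ on $J_1$.
\qquad \qed \end{proof}

\begin{definition}[{\bf Hub system}]
A hub system consists of finitely many {\bf branches} $l$, each with its own finite set of channels $(\theta_i,\eta_i)$, and the equations
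\begin{equation}\label{hub}
\begin{gathered}
Y+\sum_lv_l=0,\qquad v_l=F_l(Y,y^l),\\
y_i=\eta_i(v_l,z_i),\qquad \dot z_i=a_i\theta_i(v_l)-\gamma_iz_i \qquad(i\mbox{ in branch }l).
\end{gathered}
\end{equation}
Here $y^l$ is the vector of the $y_i$ in branch $l$, and $a_i,\gamma_i>0$. Each $F_l$ is defined and smooth everywhere, nondecreasing in $Y$, and nonincreasing in each $y_i$.
\end{definition}

The function $v-F_l(Y,\eta(v,z))$ has $v$-derivative at least $1$. So $v_l$ is a uniquely determined smooth function of $(Y,z)$, nondecreasing in $Y$, and then $Y$ is a uniquely determined smooth function of $z$. Thus (\ref{hub}) is a smooth differential equation for $z$.

\section{Preliminary results}

\subsection{Reactors on forests}

\begin{prop}\label{propbasic}
If the SR graph of a reactor is a forest, then $m\tr A=0$ for some positive vector $m$, all solutions are bounded, and every Jacobian matrix has spectrum in $(-\infty,-\mu]$. There is exactly one equilibrium, and it is positive.
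\end{prop}
\begin{proof}
Root each component at a species and assign masses $m_i$ moving away from the root. On reaching a reaction only its parent has a mass, and its children can be given positive masses which balance it. Then $m\tr x\to m\tr x^{\mathrm{in}}$, so solutions are bounded. The invariant simplex $\{x\geq0\colon m\tr x=m\tr x^{\mathrm{in}}\}$ contains an equilibrium by Brouwer's theorem. Equilibria are positive because $x_i=0$ implies $\dot x_i>0$. The Jacobian matrices are $-(\mu I+AB\tr)$ with $B\in\mathcal Q_0(A)$. Lemma~\ref{lemBR} gives their spectrum, and shows that $\mu I+AB\tr$ has positive principal minors. Uniqueness follows from the Gale--Nikaid\^o theorem \cite{GN}.
\qquad \qed \end{proof}

\begin{pot1}
By Lemma~\ref{lemBR}(2) we may rescale variables and rates so that $A$ has entries $0,\pm1$. The difference $u$ between a solution and the equilibrium satisfies $\dot u=-\mu u-AB(t)\tr u$, with $B(t)\in\mathcal Q_0(A)$ bounded. Hence $u=e^{-\mu t}u(0)+A\xi$, where $\xi(0)=0$ and
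\[
\dot\xi=-\mu\xi-B\tr A\xi+O(e^{-\mu t}).
\]
Row $j$ of $B\tr A$ has diagonal entry $\sum_i|B_{ij}|$. Each row of $A$ has at most two nonzero entries, so the moduli of the other entries in row $j$ of $B\tr A$ sum to at most this number. The upper right derivative of $\|\xi\|_\infty$ is therefore at most $-\mu\|\xi\|_\infty+O(e^{-\mu t})$, and $u\to0$.

Finally, each reaction involves at least two species. A species of degree three or more thus has three neighbours which are not leaves, and this is impossible in a caterpillar.
\qquad \qed \end{pot1}

\subsection{Approximating monotone functions}

The three kinds of elementary reaction correspond to three arithmetic operations.

\begin{definition}[{\bf Formula}]
Let $Q\subseteq\R^p$ be a compact box with nonempty interior. A formula on $Q$ is an expression built from the coordinates, which may be used repeatedly, by the operations
\[
u\mapsto au+b\ \ (a>0),\qquad (u,u')\mapsto uu',\qquad u\mapsto\sqrt u,
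\]
where the last two are applied only to expressions which are positive on $Q$.
\end{definition}

The next proof is a smooth version of the familiar max-min representation of monotone functions (see \cite{Sill}, for example).

\begin{lemma}\label{lemformula}
A smooth function $H$ on $Q$ with nonnegative partial derivatives is a $C^1$ limit of formulas with positive partial derivatives.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the $C^1$ closure of the set of formulas. It is closed under the three operations. It is closed under sums, exponentials and logarithms of positive functions, because as $n\to\infty$
\begin{gather*}
n[(1+u/n)(1+u'/n)-1]\to u+u',\\
(1+2^{-n}u)^{2^n}\to e^u,\qquad 2^n(u^{2^{-n}}-1)\to\log u
\end{gather*}
in $C^1$. The map $u\mapsto\frac n2(\sqrt{1+4u/n}-1)=u-u^2/n+O(n^{-2})$ is a discretisation of $\dot u=-u^2$. Its $n$th iterate converges to $u/(1+u)$ in $C^1$ on compact subsets of $(0,\infty)$. Composing with affine maps shows that $-1/u\in\mathcal F$ for each positive $u\in\mathcal F$.

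After adding a small linear function we may assume that all $\partial_iH>0$, and it is then enough to prove $H\in\mathcal F$. For $a\in Q$ and $L>0$, the function
\[
H_a(y)=H(a)+\frac1L\sum_i\partial_iH(a)\big(1-e^{-L(y_i-a_i)}\big)
\]
lies in $\mathcal F$, and has the same value and gradient as $H$ at $a$. We claim that if $L$ is large, then $H_a(y)<H(y)$ whenever $y\neq a$.

Suppose that $H_a(y)\geq H(y)$. Put $u=L(y-a)$ and $g_i=\partial_iH(a)$, and let $h_i$ be the mean of $\partial_iH$ on the segment from $a$ to $y$. Then
\[
\sum_i\big[h_iu_i+g_i(e^{-u_i}-1)\big]\leq0.
\]
The $g_i$ and $h_i$ lie in a fixed compact subset of $(0,\infty)$. So each summand is bounded below and tends to $+\infty$ with $|u_i|$, uniformly. Hence $|u|$ is bounded independently of $a$, $y$ and $L$. For positive constants $c,C$ independent of these we obtain
\[
c|u|^2\leq\sum_ig_i(e^{-u_i}-1+u_i)\leq\sum_i(g_i-h_i)u_i\leq C|u|^2/L.
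\]
This proves the claim for $L>C/c$. Fix such an $L$ and put
\[
H^{(n)}(y)=\frac1n\log\int_Qe^{nH_a(y)}\,da.
\]
Riemann sums show that $H^{(n)}\in\mathcal F$. By the claim and compactness, $H^{(n)}\to H$ uniformly, and the probability measures proportional to $e^{nH_a(y)}da$ concentrate at $a=y$, uniformly in $y$. The gradient $\nabla H^{(n)}(y)$ is the mean of $\nabla H_a(y)$ for this measure, so it converges uniformly to $\nabla H(y)$.
\qquad \qed \end{proof}

\subsection{From hub systems to reactors}

\begin{prop}\label{proprealise}
Suppose that a hub system carries $(\cU,\lambda)$, where $\lambda<\min_i\gamma_i$. Then some reactor, whose SR graph is a tree of maximum degree at most three, carries $(\cU,\lambda)$ on a manifold in the positive orthant.
\end{prop}
\begin{proof}
We alter the system in six steps, each of which preserves the property of carrying $(\cU,\lambda)$. The letter $\varepsilon$ denotes a sufficiently small positive number, chosen afresh each time.

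{\bf 1. A monotone tree system.} Replace each $\eta_i$ by $\eta_i+\varepsilon v$. The equation $y=\eta_i(v,z)$ can now be solved globally as $v=\nu_i(y,z)$, with $\partial_y\nu_i>0\geq\partial_z\nu_i$. Put
\[
g_i=\theta_i(\nu_i),\qquad q_i=\nu_i-\theta_i(\nu_i).
\]
Both are nondecreasing in $y$, and $g_i$ is nonincreasing in $z$. By the definition of a channel, $\partial_zq_i=(1-\theta_i'(\nu_i))\partial_z\nu_i=0$. So (\ref{hub}) becomes
\begin{gather*}
0=-Y-\sum_lF_l(Y,y^l),\qquad 0=F_l(Y,y^l)-q_i(y_i)-g_i(y_i,z_i),\\
a_i^{-1}\dot z_i=g_i(y_i,z_i)-a_i^{-1}\gamma_iz_i.
\end{gather*}
This is a monotone tree system with root $Y$, with $\mu=0$, and with fast species $Y$ and $y_i$. It is regular by Lemma~\ref{lemregular}. One channel of one branch is shown below, with reactions drawn as boxes and linear outflows marked ``out''.
\begin{center}
\begin{tikzpicture}[scale=0.85,sp/.style={circle,draw,inner sep=1.5pt,minimum size=6mm},re/.style={rectangle,draw,inner sep=3pt}]
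\node[re] (o) at (-1.6,0) {out};
\node[sp] (Y) at (0,0) {$Y$};
\node[re] (F) at (1.6,0) {$F_l$};
\node[sp] (y) at (3.2,0) {$y_i$};
\node[re] (q) at (3.2,-1.2) {$q_i$};
\node[re] (g) at (4.8,0) {$g_i$};
\node[sp] (z) at (6.4,0) {$z_i$};
\node[re] (o2) at (8,0) {out};
\draw[thick] (o)--(Y)--(F)--(y)--(g)--(z)--(o2);
\draw[thick] (y)--(q);
\draw[dashed] (Y)--(0.6,-1.1);
\draw[dashed] (F)--(2.2,-1.1);
\end{tikzpicture}
\end{center}

{\bf 2. Formulas.} To each of the rates $F_l,q_i,g_i$ add $\varepsilon$ times its parent variable $x_{\mathrm p}$. The rate law can then be solved globally as $x_{\mathrm p}=H(v,x_{\mathrm{ch}})$, where $v$ is the rate and $x_{\mathrm{ch}}$ is the vector of children. The function $H$ is nondecreasing and $\partial_vH>0$. Using Lemma~\ref{lemformula} on a large box, replace $H$ by a $C^1$-close formula $\Phi$ with positive partial derivatives. The equation $x_{\mathrm p}=\Phi(v,x_{\mathrm{ch}})$ defines a new rate, $C^1$-close to the old one.

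{\bf 3. Copying subtrees.} If $y_i$ occurs $r$ times in the formula of its parent reaction, replace the subtree rooted at $y_i$ by $r$ copies, and let each occurrence refer to a different copy. Near states where the copies agree, the new system is well defined, monotone and, by Lemma~\ref{lemregular}, regular. All copies receive the same flux $v$. Eliminating $y$ from $q_i(y)+g_i(y,z)=v$, we find that the slow variable of each copy obeys the same equation $\dot z=\Theta(v,z)$, where
\[
\partial_z\Theta=a_i\frac{q_i'\,\partial_zg_i}{q_i'+\partial_yg_i}-\gamma_i\leq-\gamma_i<-\lambda.
\]
The subspace on which the copies agree is thus locally invariant, the system on it is the previous one, and linearised differences between copies decay at rate at least $\gamma_i$. Lemma~\ref{lempersist}(2) applies. Next treat each occurrence of $z_i$ in each copy of $g_i$ in the same way, now with $\Theta=a_iv-\gamma_iz$. After this each child occurs exactly once in its formula.

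{\bf 4. Formulas become reactions.} Inserting identity maps, arrange that in each formula $\Phi$ the last operation is affine, as is the first operation applied to each occurrence of a variable. Replace the corresponding reaction by the parse tree of $\Phi$, as follows. The top node is the parent species, and the leaf labelled by a child is that child. All other nodes, including the leaves labelled $v$, are new fast species. An operation with result $x$ and arguments $x',x''$ becomes a reaction with parent $x$, with its arguments as children, and with rate
\[
(x-ax'-b)/\varepsilon,\qquad (x-x'x'')/\varepsilon \qquad\mbox{or}\qquad (x^2-x')/\varepsilon,
\]
according to its type. Each leaf labelled $v$ gets an outflow whose rate is its own variable.

The graph is still a tree. Each new species is produced by one reaction and consumed by one. Its equation therefore forces these two rates to agree, so all rates in the parse tree have a common value $v$, which is also the value at each leaf labelled $v$. We obtain
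\[
x=ax'+b+\varepsilon v,\qquad x=x'x''+\varepsilon v\qquad\mbox{or}\qquad x=\sqrt{x'+\varepsilon v},
\]
on choosing the positive root. Eliminating the new species gives a law $x_{\mathrm p}=\Phi_\varepsilon(v,x_{\mathrm{ch}})$ with $\Phi_\varepsilon\to\Phi$ in $C^1$. The variables in the nonlinear rates are positive, so the system is monotone, and is regular by Lemma~\ref{lemregular}.

All other variables occur only in affine rates. Translate them so that they too are positive, and move the constant terms of all rates into the sources. Every rate is now either a linear outflow rate or the mass action rate of an elementary reaction.

{\bf 5. Sources, outflows and degrees.} Write the source of each species $X_i$ as $s_i^+-s_i^-$ with $s_i^\pm>0$. Keep $s_i^+$. In place of $-s_i^-$, introduce a fast species $U_i$ with source $s_i^-$, and a reaction consuming $X_i$ and $U_i$ at rate $x_iu_i$. The new equation is $x_iu_i=s_i^-$, and eliminating $u_i$ returns the previous system. So regularity and the slow dynamics are unchanged.

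Choose $\mu$ with $\lambda<\mu<\min\gamma_i$. Split the outflow $a_i^{-1}\gamma_ix_i$ of each slow species into the dilution term $\mu a_i^{-1}x_i$ of (\ref{treesys}) and a reaction of rate $(\gamma_i-\mu)a_i^{-1}x_i$. Give each reaction which has no product its own new product, with capacity $1$ and equation $\dot w=(\mbox{rate})-\mu w$. Lemma~\ref{lempersist}(3) applies.

If a species $X$ lies in more than three reactions, transfer two of them to a new fast species $X'$, and add $X\rightleftharpoons X'$ with rate $(x-x')/\varepsilon$. Let $\varphi$ be the net production of $X'$ by the transferred reactions. The equation of $X'$ reads $x'=x+\varepsilon\varphi$, and the new reaction then contributes $\varphi$ to the equation of $X$. Written in this way the system is smooth at $\varepsilon=0$, where it is the previous regular system together with $x'=x$. So this is a small perturbation, and it lowers the degree of $X$ by one. Repeat until all degrees are at most three.

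Finally, give each irreversible reaction a small reverse rate constant, and each species without a source a small positive one.

{\bf 6. Positive capacities.} We now have a regular system (\ref{treesys}), with positive variables and sources, in which $v$ is the mass action rate vector of an elementary network. The stoichiometric matrix $A$ of this network has sign-pattern $\hat A$. Let $A_0$ consist of the rows of $\hat A$ belonging to fast species. The Jacobian matrix of the fast equations is $-A_0B_0\tr$ with $B_0\in\mathcal Q(A_0)$. It is nonsingular, and hence Hurwitz by Lemma~\ref{lemBR}(1). By Lemma~\ref{lempersist}(4) we may change every zero capacity to $\varepsilon$.

Now $\Lambda^{-1}\hat A\in\mathcal Q(A)$, so $\Lambda^{-1}\hat A=DAE$ by Lemma~\ref{lemBR}(2). Putting $x=D\tilde x$ gives
\[
\dot{\tilde x}=D^{-1}\Lambda^{-1}s-\mu\tilde x+A\,Ev(D\tilde x).
\]
As $Ev(D\tilde x)$ is again a mass action rate vector for $A$, this is a reactor.
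\qquad \qed \end{proof}

\section{Proof of Theorem~\ref{thm_osc}}\label{secosc}

We construct an oscillating hub system with $K$ identical branches which take turns. One branch receives a burst of rapidly alternating flux, part of which it stores. The decay of the stores then serves as a clock, allowing the branch to play back a copy of the burst during each later turn. Monotonicity limits the copy made $m$ turns later to a relative amplitude of order $1/m$. As the harmonic series diverges, the other $K-1$ branches can together supply a full burst when $K$ is large.

Parameters will be chosen in the order $K$, $w_0$, $N$, $\gamma_0$, $k$.

\subsection{The periodic solution}

Fix a smooth, unbounded function $\psi_0$ with $0\leq\psi_0'\leq1$ which vanishes exactly on $(-\infty,1]$. Put
\[
\psi(Y)=\psi_0(Y)-\psi_0(-Y),\qquad \theta^\pm(v)=v\mp\psi_0(\pm v-1).
\]
Thus $\psi=0$ on $[-1,1]$, $\theta^+(v)=v$ for $v\leq2$, and $\theta^-(v)=v$ for $v\geq-2$. Choose smooth pulses $r_0,r_1$, compactly supported in $(0,1)$, with
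\begin{gather*}
r_0\geq0,\qquad \psi(r_0)<1,\qquad I_0:=\textstyle\int\psi(r_0)>0,\\
\psi(r_1)>-1,\qquad I_1:=\textstyle\int\psi_0(\psi(r_1)-1)>0,\\
\textstyle\int r_1=\int\psi(r_1)=0,\qquad \int|\psi(r_1)|\leq I_0/2.
\end{gather*}
To obtain $r_1$, start with a tall positive bump. Follow it by a negative bump with $-1<\min\psi(r_1)<0$, stretched so that $\int\psi(r_1)=0$, and then by a bump with values in $[-1,1]$ which makes $\int r_1=0$. Finally compress time.

Let $C_0$ be an upper bound for $|r_0|+|\psi(r_0)|$ and $|r_1|+|\psi(r_1)|$. Choose $K\geq3$ so that
\begin{equation}\label{harmonic}
h:=\sum_{m=1}^{K-1}\frac1m>\max\Big\{C_0,\ \frac{4C_0}{I_0},\ \frac{16e^{10}C_0}{I_1}\Big\},
\end{equation}
and put $T=6K$. The interval $[6m,6m+6]$ will be called {\bf slot} $m$. For a large integer $N$, let $Y^*$ be the $6$-periodic function given on $[0,6]$ by
\begin{align*}
Y^*(t)={}&r_0(N(t-1))+\sum_{j=0}^{N-1}r_1(N(t-2)-j)\\
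&-\sum_{j=0}^{N-1}r_1(N(t-3)-j)-r_0(N(t-4)).
\end{align*}
It vanishes on $[0,1]\cup[5,6]$, and its range contains $[0,1]$. Define a smooth $T$-periodic flux by
\[
v^*=\left\{\begin{array}{ll}\psi(Y^*)&\mbox{in slot }0,\\[2pt] -(Y^*+\psi(Y^*))/(mh)&\mbox{in slot }m,\ 1\leq m\leq K-1.\end{array}\right.
\]
By the definition of $h$,
\begin{equation}\label{balance}
Y^*(t)+\sum_{l=0}^{K-1}v^*(t-6l)=0.
\end{equation}
Moreover, within one period,
\begin{equation}\label{ranges}
v^*>-1\mbox{ on }[2,3],\qquad v^*<1\mbox{ on }[3,4],\qquad |v^*|<1\mbox{ elsewhere}.
\end{equation}
The primitive $V(t)=\int_0^tv^*$ is $T$-periodic and $|V|\leq2C_0/N$. On $[2,4]$ we have $V\geq I_0/(2N)$, while on $[6,T]$ we have $|V|\leq2C_0/(hN)<I_0/(2N)$.

Each branch will have variables $z^0$ and $z_m^\pm$ for $1\leq m\leq K-1$, with
\begin{equation}\label{stores}
\dot z^0=v-\gamma_0z^0,\qquad \dot z_m^\pm=\theta^\pm(v)-z_m^\pm/m.
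\end{equation}
Let $z^*(t)$ be the $T$-periodic solution of (\ref{stores}) for $v=v^*$. To describe it, let $b_m$ and $d_m$ be the $T$-periodic solutions of
\[
\dot b_m=v^*-b_m/m,\qquad \dot d_m=\psi_0(v^*-1)-d_m/m.
\]
Since $b_m-V$ is a weighted mean of past values of $-V$,
\begin{equation}\label{bsmall}
|b_m|\leq4C_0/N.
\end{equation}
The forcing of $d_m$ is supported in $(2,3)$ modulo $T$ and has integral $I_1$, so
\begin{equation}\label{dform}
d_m(t)=d_m(3)e^{-(t-3)/m}\quad(3\leq t\leq T+2),\qquad d_m(3)\geq I_1e^{-1/m}.
\end{equation}
As $v^*(t)=-v^*(t-1)$ on $[3,4]$, along $z^*$ we have
\begin{equation}\label{zform}
z_m^+(t)=b_m(t)-d_m(t),\qquad z_m^-(t)=b_m(t)+d_m(t-1).
\end{equation}

\subsection{The rate function}

We need a function $F$ with the required monotonicity and $F(Y^*,z^*)=v^*$. It is assembled from clocks, which produce $v^*$ in the slots $m\geq1$, and gates, which recognise slot $0$.

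{\bf Clocks.} For $1\leq m\leq K-1$ put $\omega_m=e^{-1/m}$ and
\[
\Delta_m=z_m^--z_m^+,\qquad S_m=\frac{z_m^++\omega_mz_m^-}{1+\omega_m}.
\]
Both coefficients in $S_m$ exceed $1/4$. By (\ref{dform}) and (\ref{zform}), the values along $z^*$ satisfy
\begin{equation}\label{clock}
S_m^*=b_m,\qquad \dot\Delta_m^*=-\Delta_m^*/m<0\qquad(4\leq t\leq T+2).
\end{equation}
In slot $m$ we have $(t-2)/m\leq10$, and hence
\begin{equation}\label{speed}
|\dot\Delta_m^*|\geq I_1e^{-10}/m.
\end{equation}

Fix smooth $\chi_1,\chi_2\colon\R\to[0,1]$, compactly supported in $(0,6)$, with $\chi_1=1$ on $[\frac12,5]$ and $\chi_2=1$ near $\mathrm{supp}\,\chi_1$. Given $w_0,k>0$, define smooth functions $w_m,p_m$ on $\R$ by requiring, for $t$ in slot $m$, that
\begin{align*}
w_m(\Delta_m^*(t))&=w_0(2\chi_1(t-6m)-1),\\
p_m(\Delta_m^*(t))&=\chi_2(t-6m)b_m(t)+v^*(t)/(2k),
\end{align*}
and setting $w_m=-w_0$ and $p_m=0$ elsewhere. By (\ref{speed}) we can fix $w_0$, independently of $N$, so that all $|w_m'|\leq1/8$. By (\ref{bsmall}) and (\ref{speed}),
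\[
|p_m'|\leq\frac{me^{10}}{I_1}\Big(\frac{C_0}{mh}+(1+\|\chi_2'\|_\infty)\frac{4C_0}N+\frac{\|\dot v^*\|_\infty}{2k}\Big).
\]
The first term contributes less than $1/16$, by (\ref{harmonic}). So if $N$ is large, and $k$ is large depending on $N$, then
\[
|p_m'|\leq1/8,\qquad |b_m|<w_0,\qquad 1/k<w_0.
\]
Let $\rho$ be smooth and nondecreasing, with $\rho=0$ on $(-\infty,0]$ and $\rho'=1$ on $[w_0/2,\infty)$. Define
\[
G_m^\pm(z)=k\rho\big(w_m(\Delta_m)\mp(S_m-p_m(\Delta_m))\big)\geq0.
\]
Since $|w_m'|+|p_m'|\leq1/4$, the function $G_m^+$ is nonincreasing and $G_m^-$ is nondecreasing in each of $z_m^+,z_m^-$.

Let $t\in[5,T+1]$. If $t-6m\notin\mathrm{supp}\,\chi_1$, then by (\ref{clock}) we have $w_m=-w_0$ and $|S_m-p_m|\leq|b_m|<w_0$ at $z^*(t)$. So both $G_m^\pm$ vanish near $z^*(t)$. If $t-6m\in\mathrm{supp}\,\chi_1$, then $S_m-p_m=-v^*/(2k)$, and $w_m=w_0$ wherever $v^*\neq0$. Consequently
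\begin{equation}\label{playback}
(G_m^+-G_m^-)(z^*(t))=v^*(t)\quad\mbox{throughout slot }m.
\end{equation}

{\bf Gates.} By (\ref{bsmall})--(\ref{zform}), if $N$ is large then along $z^*$
\begin{gather}
\max_{[1,3]}z_1^-<\min_{[6,T]}z_1^-,\qquad \max_{[3,5]}z_1^+<\min_{[6,T]}z_1^+,\label{gatea}\\
\min_{[1,2]}z_1^+>\max_{[6,T]}z_1^+,\qquad \min_{[4,5]}z_1^->\max_{[6,T]}z_1^-.\label{gateb}
\end{gather}
Here we have identified $[1,3]$ with $[T+1,T+3]$. Fix $N$. As $\gamma_0\to0$, the periodic solution $z^0$ converges uniformly to $V$ minus its mean. So we can fix $\gamma_0\in(0,1/K)$ with
\begin{equation}\label{gatec}
\min_{[2,4]}z^0>\max_{[6,T]}z^0.
\end{equation}
For each of these five inequalities take a smooth monotone function of the variable concerned, with values in $[0,1]$, which is $1$ near the values taken on $[6,T]$ and $0$ near those taken on the other interval. Let $\alpha(z)$ be the product of the two functions from (\ref{gatea}), and $\beta(z)$ the product of the three from (\ref{gateb}) and (\ref{gatec}). Then $\alpha$ is nondecreasing and $\beta$ is nonincreasing. Both vanish near $z^*([1,5])$, and both equal $1$ near $z^*([6,T])$.

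Now define
\[
F(Y,z)=(1-\alpha)\psi_0(Y)-(1-\beta)\psi_0(-Y)+\sum_{m=1}^{K-1}\big(\beta G_m^+-\alpha G_m^-\big).
\]
Each term is nondecreasing in $Y$ and nonincreasing in $z$. Consider the hub system with branches $l\in\mathbb Z/K\mathbb Z$, each having rate function $F$ and variables (\ref{stores}). The reading of $z^0$ is $z^0$ itself. The readings of $z_m^+$ and $z_m^-$ are given by Lemma~\ref{lemchannel}, with $J_1=(-\infty,1]$ and $J_1=[-1,\infty)$ respectively, and with $R>\|z^*\|_\infty$.

\begin{lemma}\label{lemlocal}
For $(Y,z)$ near $(Y^*(t),z^*(t))$, the flux of a branch is $\psi(Y)$ if $t$ is in slot $0$, and is $G_m^+(z)-G_m^-(z)$ if $t$ is in slot $m\geq1$. Hence $Y=Y^*(t)$, $z^l=z^*(t-6l)$ is a periodic solution of the hub system.
\end{lemma}
\begin{proof}
The stated expressions equal $F(Y,z)$. On $[1,5]$ and $[6,T]$ this follows from the values of the gates and the vanishing of the clocks outside their own slots. On $[0,1]\cup[5,6]$ every term of $F$ vanishes nearby, as does $\psi(Y)$.

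As the equation $v=F(Y,\eta(v,z))$ has a unique solution, it remains to check that $v=F(Y,z)$ solves it. We use (\ref{ranges}). For $t\notin[2,4]$ we have $\eta(v,z)=z$. For $t\in[2,3]$ the readings of $z^0$ and $z_1^-$ equal these variables, and they alone force $\alpha=\beta=0$, giving $F=\psi(Y)$. For $t\in[3,4]$ the same is true of $z^0$ and $z_1^+$. The last claim follows from (\ref{balance}) and (\ref{playback}).
\qquad \qed \end{proof}

This solution does not depend on $k$. By (\ref{clock}) its least period is $T$.

\subsection{Stability}

\begin{prop}\label{propstable}
For large $k$ the periodic solution of Lemma~\ref{lemlocal} is linearly stable.
\end{prop}
\begin{proof}
Consider the variational equation, using local time $t-6l$ in branch $l$. For local times in $[4,T+2]$ define the timing errors
\[
\tau_m=\delta\Delta_m/\dot\Delta_m^*\qquad(1\leq m\leq K-1).
\]
Put $\zeta_0=\delta z^0$ and $\zeta_m=\delta S_m$, and write $\gamma_m=1/m$. At multiples of $6$, the vectors $\tau$ and $\zeta$ of all branches form linear coordinates for the variation. We follow them over one interval of length $6$, for a variation of norm at most $1$ at its start.

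{\bf A branch in slot $m\geq1$.} Here $\theta^\pm(v)=v$ near $v^*$. So $\delta\Delta_j$ and $\dot\Delta_j^*$ both decay at rate $1/j$, and every $\tau_j$ is constant. Put $\kappa(t)=2k\rho'(w_m(\Delta_m^*(t)))\geq0$. This equals $2k$ on $[6m+\frac12,6m+5]$, an interval containing the support of $v^*$ in this slot. Along the orbit $\rho'$ takes the value $\rho'(w_m)$ at the arguments of both $G_m^\pm$, so Lemma~\ref{lemlocal} gives
\[
\delta v=-\kappa(\delta S_m-p_m'\delta\Delta_m)=\tau_m\dot v^*-\kappa\xi,\qquad \xi:=\delta S_m-\tau_m\dot b_m.
\]
Since $\delta\dot S_m=\delta v-\delta S_m/m$ and $\ddot b_m=\dot v^*-\dot b_m/m$, we have
\[
\dot\xi=-(\kappa+1/m)\xi.
\]
Hence $\int|\kappa\xi|\,dt$ is bounded independently of $k$, and $\kappa\xi=O(ke^{-k})$ on $[6m+1,6m+5]$.

{\bf The branch $l$ in slot $0$.} At this time branch $l-m$ is in slot $m$. Put
\[
\bar\tau=\sum_{m=1}^{K-1}\frac{\tau_m^{\,l-m}}{mh},
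\]
a convex combination in which the superscript indicates the branch. The linearised first equation of (\ref{hub}) is
\[
(1+\psi'(Y^*))\,\delta Y=\bar\tau(1+\psi'(Y^*))\dot Y^*+\sum\kappa\xi,
\]
the sum being over the other branches. As $\psi'(Y^*)=0$ outside $[1,5]$, branch $l$ has
\[
\delta v=\psi'(Y^*)\,\delta Y=\bar\tau\dot v^*+O(ke^{-k}).
\]
Up to an error $O(ke^{-k})$, therefore, $\delta\Delta_j-\bar\tau\dot\Delta_j^*$ decays at rate $1/j$ in slot $0$. By (\ref{clock}), $\dot\Delta_j^*(0)=e^{-(T-6)/j}\dot\Delta_j^*(6)$. So, up to the same error, slot $0$ acts by
\begin{equation}\label{update}
\tau_j^{\,l}\mapsto e^{-T/j}\tau_j^{\,l}+(1-e^{-T/j})\bar\tau.
\end{equation}

{\bf The remaining variables.} If all timing errors are initially zero, then each branch satisfies
\begin{equation}\label{zeta}
\dot\zeta_j=-\kappa\zeta_m-\gamma_j\zeta_j\qquad(0\leq j\leq K-1)
\end{equation}
in slot $m\geq1$. In slot $0$ it satisfies the same equation with $\kappa=0$, up to an error $O(ke^{-k})$. Let $\|\zeta\|$ be the diameter of the set $\{0,\zeta_0,\ldots,\zeta_{K-1}\}$, which is a norm. The flow of the first term of (\ref{zeta}) subtracts $c\zeta_m$ from every $\zeta_j$, for some $c\in[0,1]$, and this does not increase the norm. The flow of the second term contracts it at rate at least $\gamma_0$. By subadditivity of the logarithmic norm, (\ref{zeta}) contracts it at rate at least $\gamma_0$.

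{\bf The monodromy matrix.} Composing the $K$ intervals of one period gives, in the coordinates $(\tau,\zeta)$,
\[
\left(\begin{array}{cc}\Pi&0\\O(1)&R_k\end{array}\right)+o(1)\qquad(k\to\infty).
\]
Here $\|R_k\|\leq e^{-\gamma_0T}$ in a norm independent of $k$, and $\Pi$ is the product of the $K$ updates (\ref{update}). Each update is a stochastic matrix with positive diagonal. So $\Pi$ is stochastic with positive diagonal, and has a positive entry from $(l,j)$ to $(l-m,m)$ for all $l,j,m$. From any index we can thus reach every branch in one step, and we reach $(l',m)$ from branch $l'+m$ in one more. Hence $\Pi$ is primitive.

By the Perron--Frobenius theorem, every limit point of the monodromy matrices has the simple eigenvalue $1$, with all other eigenvalues inside the unit circle. The matrices are bounded, so for large $k$ all Floquet multipliers but one lie inside the unit circle.
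\qquad \qed \end{proof}

\begin{center}
\fbox{\parbox{10cm}{{\bf Theorem~\ref{thm_osc}.} Some reactor on a tree of maximum degree three has a linearly stable, nonconstant periodic orbit.}}
\end{center}

\begin{pot2}
Let $M$ be a point and $\cU=\mathrm{Diff}^1(M)$. By Proposition~\ref{propstable}, our hub system carries $(\cU,\lambda)$ for all small $\lambda>0$. Apply Proposition~\ref{proprealise}. The maximum degree is exactly three by Theorem~\ref{thm_conv}.
\qquad \qed \end{pot2}

\section{Proof of Theorem~\ref{thm_univ}}

We attach one more branch to the oscillator. As $Y$ moves through its range, different sets of channels in this branch become active, so that a single reaction imitates many. We first put the given flow in a form which can be imitated. The argument adapts Smale's embedding of arbitrary flows in competitive systems \cite{Smale}.

\begin{lemma}\label{lemsmale}
Let $f$ be a smooth vector field on $M$. There are constants $\gamma>\lambda_0>0$ and a system
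\begin{equation}\label{averaged}
\dot z_i=-\sum_{j\colon i\in O_j}f_j(z)-\gamma z_i,
\end{equation}
where each $f_j$ is a smooth nondecreasing function of the coordinates in an index set $O_j$, with the following property. The system has an invariant embedded copy of $M$ on which it equals $f$, and the estimates of Definition~\ref{defcarry}(b) hold along this copy with $\lambda=\lambda_0$.
\end{lemma}
\begin{proof}
Embed $M$ in the hyperplane $\Sigma=\{x\in\R^d\colon\sum x_i=0\}$ for some $d\geq2$. Choose $\lambda_0>0$ greater than the backward exponential growth rate of the linearised flow of $f$. Near $M$, extend $f$ to $\Sigma$ as $f(\pi x)-c(x-\pi x)$, where $\pi$ is the nearest point projection onto $M$. Take $c$ so large that normal directions contract at a rate greater than $\lambda_0$. Cut this off to a compactly supported vector field on $\Sigma$, still called $f$.

Choose $\gamma>\lambda_0+\sup\|Df\|$. Let $\bar x$ denote the orthogonal projection of $x$ onto $\Sigma$, and put $\sigma(x)=\sum x_i$. For large $L$ the functions
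\[
h_i(x)=L\sigma(x)-\gamma\bar x_i-f(\bar x)_i
\]
are nondecreasing, and $\sum_ih_i=dL\sigma$. For $z=(x,x')\in\R^{2d}$ consider
\[
\dot x_i=-h_i(x')-\sum_jh_j(x)-\gamma x_i,\qquad \dot x_i'=-h_i(x)-\sum_jh_j(x')-\gamma x_i'.
\]
This has the form (\ref{averaged}). The index set attached to $h_i(x')$ consists of $x_i$ and all primed coordinates, and that attached to $h_i(x)$ consists of $x_i'$ and all unprimed ones.

The quantities $\sigma(x)\pm\sigma(x')$ decay at the rates $\gamma+dL(d\pm1)$. On $\Sigma\times\Sigma$ the equations are
\[
\dot x=\gamma(x'-x)+f(x'),\qquad \dot x'=\gamma(x-x')+f(x).
\]
The diagonal is invariant, the system on it is $f$, and the linearisation transverse to it is $-2\gamma I-Df$. So the diagonal copy of $M$ has the required properties.
\qquad \qed \end{proof}

\begin{center}
\fbox{\parbox{10cm}{{\bf Theorem~\ref{thm_univ}.} Some reactor on a tree of maximum degree three has an attracting, normally hyperbolic manifold $M\times S^1$ whose return map satisfies $P\in\mathcal V_0$ and $P^n\in\mathcal V_1$ for some $n$.}}
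\end{center}

\begin{pot3}
We may assume that $\mathcal V_0$ and $\mathcal V_1$ are open. Fix the stable oscillator of Section~\ref{secosc} and the system (\ref{averaged}). Choose a cube $[-R,R]^{2d}$ containing $M$ in its interior. Composing with a bounded nondecreasing function in each coordinate, we may assume that the $f_j$ are bounded, without changing them on the cube.

{\bf 1. The new branch.} Choose disjoint closed intervals $J_j\subseteq(0,1)$, one for each $f_j$. Choose smooth $\varphi_j\geq0$, supported in the interior of $J_j$, such that $\varphi_j(Y^*(t))$ has time average $1$. For each coordinate $i$ take a smooth $\theta_i$, with $0\leq\theta_i'\leq1$, such that $\theta_i'=1$ near $J_j$ if $i\in O_j$, and $\theta_i'=0$ on $J_j$ otherwise. Add a constant so that $\theta_i(Y^*(t))$ has average $0$. Lemma~\ref{lemchannel} gives channels with $\eta_i(v,z)=z+c_{ij}$ whenever $v\in J_j$, $i\in O_j$ and $|z|\leq R$. Define
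\[
\tilde F(Y,y)=Y-\varepsilon\sum_j\varphi_j(Y)\,f_j\big((y_i-c_{ij})_{i\in O_j}\big).
\]
This is nonincreasing in $y$. Fix $\varepsilon>0$ so small that $\tilde F$ is increasing in $Y$, and that $\tilde F\in J_j$ whenever $Y\in\mathrm{supp}\,\varphi_j$. For $z$ in the cube, the flux $\tilde v$ of this branch then satisfies
\[
\tilde v=Y-\varepsilon\sum_j\varphi_j(Y)f_j(z),\qquad \theta_i(\tilde v)=\theta_i(Y)-\varepsilon\sum_{j\colon i\in O_j}\varphi_j(Y)f_j(z).
\]
For a large integer $n$, give its channels the constants $a_i=1/(\varepsilon nT)$ and $\gamma_i=\gamma/(nT)$.

{\bf 2. Averaging.} Suppose first that the oscillator drives the new branch, with $\tilde v$ omitted from the first equation of (\ref{hub}). Over the periodic orbit the new variables obey
\[
\dot z=\frac{\Xi(t,z)}{nT},\qquad \Xi_i=\frac{\theta_i(Y^*)}\varepsilon-\sum_{j\colon i\in O_j}\varphi_j(Y^*)f_j(z)-\gamma z_i.
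\]
The time average $\bar\Xi$ of $\Xi$ is the vector field (\ref{averaged}). The substitution
\[
z=u+\frac1{nT}\int_0^t\big(\Xi(t',u)-\bar\Xi(u)\big)\,dt'
\]
is the identity at multiples of $T$, and gives $nT\dot u=\bar\Xi(u)+O(1/n)$, with the error small in $C^1$ with respect to $u$. So, in $C^1$ near $M$, the period map $P_n$ tends to the identity, and $P_n^n$ tends to the time-one map of (\ref{averaged}).

Apply the persistence theorem for normally hyperbolic manifolds of maps \cite{HPS}. For large $n$ the map $P_n^n$ has an invariant $C^1$ manifold $M_n$, converging to $M$ in $C^1$, with tangential and normal rates still separated by $\lambda_0$. It is the largest invariant set in a fixed neighbourhood of $M$. The set $P_n(M_n)$ is also invariant under $P_n^n$ and lies in this neighbourhood. Hence $P_n(M_n)\subseteq M_n$, and equality holds because $P_n^n(M_n)=M_n$.

Flowing $M_n$ once around the periodic orbit gives an invariant $C^1$ manifold $\cN$. Each of its slices is $C^1$-close to $M$, so $\cN$ is diffeomorphic to $M\times S^1$. Identify $M_n$ with $M$ by nearest point projection. For large $n$ the return map belongs to the open set
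\[
\cU=\{P\in\mathcal V_0\colon P^n\in\mathcal V_1\}.
\]
Put $\lambda=\lambda_0/(nT)$. The tangent bundle of $\cN$ is the invariant sum of the flow direction and the tangent spaces of the slices, so its backward growth rate is less than $\lambda$. The normal flow is block triangular. One block, normal to the slices in the $z$ variables, decays at a rate greater than $\lambda$. The other, normal to the orbit of the oscillator, decays at a rate independent of $n$. So for large $n$ the driven system carries $(\cU,\lambda)$, and $\lambda$ is smaller than all the decay constants $\gamma_i$, old and new. Fix such an $n$.

{\bf 3. Restoring the coupling.} For $c>0$, replace the data $\tilde F$, $\theta_i(v)$, $\eta_i(v,z)$, $a_i$ of the new branch by
\[
c\tilde F,\qquad c\,\theta_i(v/c),\qquad \eta_i(v/c,z),\qquad a_i/c.
\]
These again define a branch. Its variables respond to $Y$ exactly as before, but its flux is $c\tilde v$. Including this flux in the first equation of (\ref{hub}) gives a hub system, which converges in $C^1$ near $\cN$ to the driven system as $c\to0$. By Lemma~\ref{lempersist}(1) it carries $(\cU,\lambda)$ for small $c$. Proposition~\ref{proprealise} gives the required reactor, whose maximum degree is exactly three by Theorem~\ref{thm_conv}.
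\qquad \qed \end{pot3}

\section{Conclusions}

An acyclic SR graph determines the number of equilibria of a reactor and their local stability, and makes the spectrum of every Jacobian matrix real and negative. Nevertheless it allows stable oscillation, the coexistence of arbitrarily many attractors, and arbitrary slow dynamics. No criterion which only forbids certain cycles, or certain intersections of cycles, in the SR graph can therefore exclude stable oscillation. Since a Hopf bifurcation is impossible at any parameter values, these oscillations cannot be found by linearising at the equilibrium.

The distinction between caterpillars and general forests, which arose in \cite{BR} from long matrix-products, also has a dynamical counterpart: all reactors on caterpillars converge, while reactors on trees are universal.

Our networks are extremely large. Condition (\ref{harmonic}) alone requires a huge number of branches, and the rate constants are obtained by successive limits. It would be interesting to know the smallest tree which can oscillate, and to describe all trees which force convergence by a list of forbidden subtrees.

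\end{document}
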